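\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{booktabs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\ninepic}[3]{%
\begin{tikzpicture}[scale=1.1]
\foreach \x in {#1} {
  \node[circle,fill,inner sep=1.2pt] (v\x) at ({90-40*\x}:1) {};
  \node at ({90-40*\x}:1.25) {\scriptsize $\x$};}
\foreach \x/\y in {#2} {\draw (v\x)--(v\y);}
\node at (0,-1.65) {#3};
\end{tikzpicture}}

\begin{document}
\title{A short proof of a bound on the number of triangles\\ in $K_4$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gy\H{o}ri and Keszegh conjectured that a $K_4$-free graph with $n$ vertices, $e$ edges and a greedy partition $P$ into $r$ cliques has at least $r(e-r(n-r))$ triangles. He, Ma, Wang and Zu showed that this is false, but becomes true after subtracting the number of triples of cliques in $P$ that induce one of four exceptional graphs. Their proof is an induction on $r$ whose base case is checked by computer. We give a short proof that needs neither a computer nor induction. It also explains the four exceptional graphs: they all arise from a $9$-cycle of non-edges.
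\end{abstract}

\section{Introduction}

Erd\H{o}s, Goodman and P\'osa~\cite{EGP} proved that $\lfloor n^2/4\rfloor$ cliques suffice to partition the edges of any $n$-vertex graph. Erd\H{o}s (see~\cite{Tuza}) asked whether the same bound holds for the total cost when a clique on $i$ vertices costs $i-1$. Balogh, He, Krueger, Nguyen and Wigal~\cite{BHKNW} confirmed this asymptotically, and a recent preprint of Zhang~\cite{Zhang} settles it for large $n$. For $K_4$-free graphs the question is one about packing triangles, and it has the following answer for every $n$.

\begin{thm}[Gy\H{o}ri and Keszegh~\cite{GK}]\label{thm:GK}
If an $n$-vertex $K_4$-free graph has $\lfloor n^2/4\rfloor+m$ edges, then it has $m$ pairwise edge-disjoint triangles.
\end{thm}

Liu and Zeng~\cite{LZ} recently extended this to larger cliques for large $n$. The proof of Theorem~\ref{thm:GK} counts triangles with the help of the following partitions.

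\begin{dfn}
A partition $P$ of $V(G)$ into cliques is \emph{greedy} if, for every $\ell\ge1$, the members of $P$ with at most $\ell$ vertices together induce a $K_{\ell+1}$-free graph. Its \emph{size} is the number of its members.
\end{dfn}

Write $t(G)$ for the number of triangles of $G$, and $t_e(G)$ for the largest number of pairwise edge-disjoint ones. Huang and Shi~\cite{HS} showed that $t_e(G)\ge t(G)/r$ whenever $G$ is $K_4$-free and has a greedy partition of size $r$. Since $r(n-r)\le\lfloor n^2/4\rfloor$, the next statement would therefore strengthen Theorem~\ref{thm:GK}.

\begin{conj}[Gy\H{o}ri and Keszegh~\cite{GK}]\label{conj}
If a $K_4$-free graph $G$ with $n$ vertices and $e$ edges has a greedy partition $P$ of size $r$, then $t(G)\ge r(e-r(n-r))$, and hence $t_e(G)\ge e-r(n-r)$.
\end{conj}

He, Ma, Wang and Zu~\cite{HMWZ} refuted the bound on $t(G)$. As in their paper, put
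\[
g(G,P):=r\bigl(e-r(n-r)\bigr)-t(G).
\]

\begin{thm}[He, Ma, Wang and Zu~\cite{HMWZ}]\label{thm:counter}
The quantity $g(G,P)$ takes arbitrarily large values on $K_4$-free graphs $G$ with greedy partitions $P$.
\end{thm}

Their main theorem shows that four small graphs $F_1,F_2,F_3,F_4$, described in Section~\ref{sec:graphs}, account for the whole failure. Call a set of three members of $P$ \emph{$P$-bad} if their union induces a graph isomorphic to one of these four, and let $\omega(P)$ be the number of $P$-bad sets.

\begin{thm}[He, Ma, Wang and Zu~\cite{HMWZ}]\label{thm:main}
Every $K_4$-free graph $G$ with $n$ vertices, $e$ edges and a greedy partition $P$ of size $r$ satisfies
\[
t(G)\ge r\bigl(e-r(n-r)\bigr)-\omega(P).
\]
In particular, both bounds of Conjecture~\ref{conj} hold if none of $F_1,F_2,F_3,F_4$ is an induced subgraph of $G$.
\end{thm}

The proof in~\cite{HMWZ}, which is the only earlier one we know, combines an inequality for pairs of cliques, an inequality for triples, and an induction on $r$. The inequality for triples is verified by a computer enumeration of graphs on up to nine vertices, and $F_1,\dots,F_4$ are the exceptions that the program reports.

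In this paper we give a short proof of Theorem~\ref{thm:main} by hand. The idea of examining three cliques at a time comes from~\cite{HMWZ}, and we make two changes. First, we sum over \emph{ordered} triples of cliques, \emph{with repetition allowed}. A single identity then replaces the induction and the separate treatment of pairs. Second, we match each two cliques by \emph{non-edges}. In the main case three such matchings form a $2$-regular graph on nine vertices. If this graph contains a triangle, nothing is lost. Otherwise it is a $9$-cycle, and the four exceptions can be read off from matchings in a cycle or a path. The only outside result we use is Hall's theorem.

Section~\ref{sec:graphs} describes the four graphs and, for completeness, recovers Theorem~\ref{thm:counter}. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and Section~\ref{sec:remarks} closes with some remarks.

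\section{The Four Exceptional Graphs}\label{sec:graphs}

Let $W$ be the graph on $\mathbb Z_9=\{0,1,\dots,8\}$ in which two vertices are adjacent when they differ by $\pm1$, $\pm2$ or $\pm3$. The residue classes modulo $3$ partition $W$ into three triangles. Writing $ij$ for the edge $\{i,j\}$, define
\[
F_2=W-\{12,34,56,78\},\qquad F_1=F_2-\{01\},\qquad F_3=F_2-\{18\},
\]
and let $F_4$ be obtained from $W$ by deleting the vertex $0$ and the edges $23,45,67$; see Figure~\ref{fig}. These are the graphs drawn in Figures~1 and~3 of~\cite{HMWZ}, and Table~\ref{tab} gives the isomorphisms.

\begin{figure}[ht]
\centering
\ninepic{0,1,2,3,4,5,6,7,8}{2/3,4/5,6/7,8/0,0/2,1/3,2/4,3/5,4/6,5/7,6/8,7/0,8/1}{$F_1$}\hfill
\ninepic{0,1,2,3,4,5,6,7,8}{0/1,2/3,4/5,6/7,8/0,0/2,1/3,2/4,3/5,4/6,5/7,6/8,7/0,8/1}{$F_2$}\hfill
\ninepic{0,1,2,3,4,5,6,7,8}{0/1,2/3,4/5,6/7,8/0,0/2,1/3,2/4,3/5,4/6,5/7,6/8,7/0}{$F_3$}\hfill
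\ninepic{1,2,3,4,5,6,7,8}{1/2,3/4,5/6,7/8,1/3,2/4,3/5,4/6,5/7,6/8,8/1}{$F_4$}
\caption{The four graphs. Edges inside the residue classes modulo $3$ are not drawn.}\label{fig}
\end{figure}

\begin{table}[ht]
\centering\small
\begin{tabular}{clll}
\toprule
 & Names of $0,1,\dots,8$ & Cliques & Edges between the cliques\\
\midrule
$F_1$ & $c,d,i,b,f,g,a,e,h$ & $abc,def,ghi$ & $ae,af,bd,ce,\ dh,eg,fg,fi,\ ah,bg,bi,ch,ci$\\
$F_2$ & $d,c,g,e,b,h,f,a,i$ & $abc,def,ghi$ & $ad,af,bf,cd,ce,\ dg,di,eg,eh,fi,\ ah,bg,bh,ci$\\
$F_3$ & $d,c,g,e,b,h,f,a,i$ & $abc,def,ghi$ & those of $F_2$ except $ci$\\
$F_4$ & $-,c,g,d,a,f,e,b,h$ & $abc,de,fgh$ & $ad,ae,cd,\ df,ef,eh,\ ag,bf,bh,cg,ch$\\
\bottomrule
\end{tabular}
\caption{The four graphs with the vertex names used in~\cite{HMWZ}.}\label{tab}
\end{table}

The following blow-up argument is a special case of the one in~\cite{HMWZ}. It is not used in Section~\ref{sec:proof}.

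\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The complement of $W$ is a $9$-cycle, which has $30$ independent sets of size three and $9$ of size four. So $W$ has $30$ triangles, and its copies of $K_4$ are the nine sets of four consecutive vertices. Each of these sets contains one of $12,34,56,78$, so $F_2$ is $K_4$-free. These four edges are disjoint and each lies in four triangles of $W$, so $t(F_2)=14$. Also, $F_2$ has $23$ edges.

Replace every vertex of $F_2$ by $k$ independent copies. The resulting graph $G$ is $K_4$-free and has a partition $P$ into $3k$ triangles, which is greedy. Then $g(G,P)=3k(23k^2-18k^2)-14k^3=k^3$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $G$ and $P$ as in Theorem~\ref{thm:main}. Every member of $P$ has at most three vertices. Subsection~\ref{sec:reduce} derives the theorem from a statement about three cliques, Lemma~\ref{lem:key}, and Subsection~\ref{sec:lemma} proves that statement.

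\subsection{Deducing the Theorem from Lemma~\ref{lem:key}}\label{sec:reduce}

Let $A,B,C\in P$, \emph{not necessarily distinct}. Let $m(A,B)$ count the pairs in $A\times B$ that form an edge, and let $t(A,B,C)$ count the triples in $A\times B\times C$ that form a triangle. Put
\begin{align*}
s(A,B)&:=m(A,B)-|A|-|B|+2,\\
g(A,B,C)&:=s(A,B)+s(A,C)+s(B,C)-t(A,B,C).
\end{align*}
Both functions are symmetric in their arguments.

\begin{lem}\label{lem:key}
If $g(A,B,C)>0$, then $g(A,B,C)=1$, the cliques $A,B,C$ are distinct, and $\{A,B,C\}$ is $P$-bad.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sum of $s$ over $P^2$ is $2e-2rn+2r^2=2(e-r(n-r))$, and the sum of $t$ over $P^3$ is $6t(G)$. Hence
\begin{equation}\label{eq:identity}
\sum_{(A,B,C)\in P^3}g(A,B,C)=3r\cdot2\bigl(e-r(n-r)\bigr)-6t(G)=6g(G,P).
\end{equation}
Each $P$-bad set has six orderings, so by Lemma~\ref{lem:key} the left-hand side is at most $6\omega(P)$. Thus $g(G,P)\le\omega(P)$, as required.

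If no $F_i$ is an induced subgraph of $G$, then $\omega(P)=0$. The bound on $t_e(G)$ then follows from the inequality $t_e(G)\ge t(G)/r$ of Huang and Shi~\cite{HS}, whose proof we recall. Number the cliques by $\mathbb Z_r$, give each vertex the number of its clique, and color each triangle by the sum of the numbers of its vertices. If distinct triangles $uvw$ and $uvw'$ had the same color, then $w$ and $w'$ would lie in one clique and $\{u,v,w,w'\}$ would induce a $K_4$. So each of the $r$ color classes consists of edge-disjoint triangles.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}\label{sec:lemma}

We may assume $|A|\ge|B|\ge|C|$. Form a tripartite graph $L$ on disjoint copies of $A,B,C$, joining two vertices in different parts when their originals are adjacent in $G$. We keep the names $A,B,C$ for the parts. Then $L$ has $m(X,Y)$ edges between any two parts $X,Y$, and it has $\tau:=t(A,B,C)$ triangles.

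\medskip\noindent\textbf{Matching by non-edges.}
Take two of the three cliques, $X$ and $Y$, with $|X|\ge|Y|$. For $S\subseteq Y$, let $N$ be the set of vertices of $X$ adjacent in $G$ to all of $S$. Then $S$ and $N$ are disjoint and $S\cup N$ is a clique in $G[X\cup Y]$. As $P$ is greedy, $|S|+|N|\le|X|$. So at least $|S|$ vertices of the part $X$ have a non-neighbor in $S$ in the graph $L$. This is the condition of Hall's theorem~\cite{Hall}, so there is a matching of non-edges of $L$ between $X$ and $Y$ that covers $Y$.

Fix such a matching for each of the three pairs of parts, and let $H$ be the complete tripartite graph on $A,B,C$ with these matchings removed. Then $L=H-D$ for some set $D$ of edges of $H$. Between $X$ and $Y$ the graph $H$ has $|Y|(|X|-1)$ edges, and
\[
|Y|(|X|-1)-|X|-|Y|+2=(|X|-2)(|Y|-1).
\]
This vanishes when $|X|\le2$, so $g(A,B,C)=-|D|-\tau\le0$ if $|A|\le2$. From now on let $|A|=3$. The three pairs then contribute $(|B|-1)+(|C|-1)+(|B|-2)(|C|-1)$ in total, so
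\begin{equation}\label{eq:g}
g(A,B,C)=h-|D|-\tau,\qquad\text{where }h:=|C|(|B|-1).
\end{equation}
Every triangle of $H$ either is a triangle of $L$ or uses an edge of $D$. Therefore
\begin{equation}\label{eq:pack}
\text{if $H$ has $h$ edge-disjoint triangles, then $g(A,B,C)\le0$.}
\end{equation}

Suppose $|B|\le2$. Then the $h$ edges of $H$ between $B$ and $C$ are pairwise disjoint. Each of their ends is adjacent in $H$ to two of the three vertices of $A$, so each of these edges extends to a triangle. These triangles are edge-disjoint, and~\eqref{eq:pack} applies.

So we may assume $|A|=|B|=3$ and $h=2|C|$. Add new vertices to $C$ to get a set $C^+$ of size three, and extend the two matchings at $C$ to perfect matchings. Let $M$ be the union of the three perfect matchings, and let $H^+$ be the complete tripartite graph on $A,B,C^+$ with the edges of $M$ removed. Deleting the new vertices from $H^+$ gives $H$. The graph $M$ is $2$-regular, and each of its cycles visits the three parts in cyclic order, so has length divisible by $3$. Hence $M$ either contains a triangle or is a $9$-cycle.

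\medskip\noindent\textbf{Case 1: $M$ contains a triangle $Z$.}
Let $z\in Z$. The other two parts contain four vertices outside $Z$. In $H^+$ these four are adjacent to $z$ and span two disjoint edges, which gives two triangles meeting only in $z$. The six triangles obtained from the three choices of $z$ are edge-disjoint. Indeed, an edge shared by triangles from different choices would avoid $Z$, whereas their edges avoiding $Z$ join different pairs of parts. Every vertex lies in exactly two of the six triangles, so $2|C|$ of them meet $C$ and thus lie in $H$. Again~\eqref{eq:pack} applies.

\medskip\noindent\textbf{Case 2: $M$ is a $9$-cycle.}
Label the vertices $0,4,8,3,7,2,6,1,5$ along $M$, regarded as elements of $\mathbb Z_9$. The parts are now the residue classes modulo $3$, and $M$ joins $i$ to $i\pm4$. So $H^+$ joins $i$ to $i\pm1$ and $i\pm2$. We are free to rotate or reflect the labels.

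The triangles of $H^+$ are the nine sets $\Delta_i=\{i-1,i,i+1\}$. Every vertex lies in three of them, so $H$ has $3|C|$ triangles. The edge $\{i,i+1\}$ lies in $\Delta_i$ and $\Delta_{i+1}$, while $\{i-1,i+1\}$ lies only in $\Delta_i$.

Delete the edges of $D$ from $H$ one at a time. Call an edge \emph{double} if its deletion destroys two triangles, and let $p$ be the number of double edges. No triangle is destroyed twice, so the double edges are pairwise disjoint edges of the form $\{i,i+1\}$, and $2p\le3|C|$. Every other deletion destroys at most one triangle, so $3|C|\le\tau+|D|+p$. By~\eqref{eq:g},
\[
g(A,B,C)=2|C|-|D|-\tau\le p-|C|\le\lfloor|C|/2\rfloor\le1.
\]
Suppose $g(A,B,C)>0$. Then $g(A,B,C)=1$, and $(|C|,p)$ is $(2,3)$ or $(3,4)$.

\begin{itemize}
\item If $(|C|,p)=(2,3)$, rotate so that the new vertex is $0$. The triangles of $H$ are $\Delta_2,\dots,\Delta_7$, so the double edges are $23,45,67$. Since $|D|+\tau=3$, we get $D=\{23,45,67\}$.

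\item If $(|C|,p)=(3,4)$, rotate so that the vertex missed by the double edges is $0$. Then the double edges are $12,34,56,78$, and they destroy every triangle except $\Delta_0=\{8,0,1\}$. Since $|D|+\tau=5$, the set $D$ consists of these four edges and possibly one edge of $\Delta_0$. After the reflection $i\mapsto-i$ if needed, this extra edge is $01$ or $18$.
\end{itemize}

In both cases $D$ has an edge between every two parts. If two parts were copies of the same clique $X$, then $L$ and $H$ would both have $|X|(|X|-1)$ edges between them, and $D$ would have none. So the cliques $A,B,C$ are distinct. Consequently $G[A\cup B\cup C]$ is $L$ together with all edges inside the parts, that is, all pairs differing by $\pm3$. This graph is $F_4$ in the first case, and $F_2$, $F_1$ or $F_3$ in the second. Thus $\{A,B,C\}$ is $P$-bad, and the lemma is proved. \qed

\section{Concluding Remarks}\label{sec:remarks}

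In proving the bound on $t(G)$, we applied the hypotheses to only two cliques at a time. That bound therefore holds for every graph $G$, whether $K_4$-free or not, and every partition $P$ into cliques of size at most three such that no $G[X\cup Y]$ with $X,Y\in P$ has a clique larger than $\max\{|X|,|Y|\}$.

The graph $M$ is a $3$-fold cover of a triangle in the sense of correspondence coloring, introduced by Dvo\v{r}\'ak and Postle~\cite{DP}, and the triangles of $H^+$ are its colorings. Distinguishing covers by the way their matchings close up around a cycle is a standard idea in that subject; see, for example, Kaul and Mudrock~\cite{KM}. No result from it is needed here.

Finally, He, Ma, Wang and Zu~\cite{HMWZ} ask whether the bound $t_e(G)\ge e-r(n-r)$ holds for all $K_4$-free graphs, including those with $P$-bad sets. Our argument does not decide this.

\end{document}
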